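\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sU}{\mathsf U}
\newcommand{\ul}{\underline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Compressible elastodynamics with mixed stability condition]{Well-posedness and incompressible limit of the free boundary problem in compressible elastodynamics with mixed stability condition}
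\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free boundary problem in 3-D compressible elastodynamics is locally well-posed if the Taylor sign condition holds at those boundary points where the columns of the deformation tensor are collinear. This settles a question of Trakhinin for the compressible system, for which it was asked. The domain is an arbitrary bounded one, the entropy may vary, no derivative is lost, and the solution depends continuously on the data in $H^s$ for integers $s\ge4$. For well-prepared data the lifespan is independent of the Mach number, and we justify the incompressible limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
A compressible inviscid neo-Hookean medium filling a bounded domain $\Om(t)\subset\R^3$ obeys
\begin{equation}\label{eq:orig}
\left\{
\begin{aligned}
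&D_t\rho+\rho\Div u=0,\qquad D_tS=0,\\
&\rho D_tu+\nabla p=\Div(\rho FF^\top),\\
&D_tF=\nabla u\,F,\qquad \Div(\rho F_j)=0.
\end{aligned}\right.
\end{equation}
Here $D_t=\pa_t+u\cdot\nabla$, the unknowns $\rho,u,p,S$ are the density, velocity, pressure and entropy, and $F_1,F_2,F_3$ are the columns of the deformation tensor $F$. We take the equation of state
\[
\rho=R(\e^2p,S),
\]
where $\e\in(0,1]$ is the Mach number. The function $R$ is smooth and positive on $\mathcal I\times\R$, where $\mathcal I$ is an open interval containing $0$, and $b=\pa_1\log R>0$. In particular the density stays positive up to the boundary.

Put $Z_j=F_j\cdot\nabla$ and $\beta=\e^2b(\e^2p,S)$. The equations for $U=(u,F,p,S)$ become
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&D_tu+\rho^{-1}\nabla p=\textstyle\sum_jZ_jF_j,\qquad D_tF_j=Z_ju,\\
&\beta D_tp+\Div u=0,\qquad D_tS=0
\end{aligned}\right.
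\qquad\text{in }\Om(t).
\end{equation}
Let $n$ be the outward unit normal of $\Ga(t)=\pa\Om(t)$ and $V_n$ its normal speed. The boundary conditions are
\begin{equation}\label{eq:bc}
V_n=u\cdot n,\qquad F_j\cdot n=0,\qquad p=0\qquad\text{on }\Ga(t),
\end{equation}
and the initial condition is
\begin{equation}\label{eq:ini}
\Om(0)=\Om_0,\qquad U(0)=U_0,\qquad\text{with }\Div(\rho_0F_{0j})=0.
\end{equation}
By \eqref{eq:sys} we have $[D_t,Z_j]=0$ and $D_t\big(\rho^{-1}\Div(\rho F_j)\big)=0$, so the divergence constraint persists. For $\e=0$, the system \eqref{eq:sys} is incompressible elastodynamics with variable density $R(0,S)$.

\subsection{Backgrounds}
For a fluid without elasticity, the motion of a free surface is stable under the Taylor sign condition $-\pa_np>0$ \cite{Wu,CL}, and can be ill-posed without it \cite{Eb}. Compressible liquids were treated under this condition in \cite{Li,Tr09}, and their incompressible limit in \cite{LL}. Continuous dependence in the top norm is a more recent development. We refer to \cite{IPTT} for the incompressible Euler equations, to \cite{IPTT2,HY} for incompressible magnetohydrodynamics, and to \cite{LZ} for compressible liquids.

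Elasticity offers a second stabilizing mechanism, namely that two columns of $F$ are non-collinear on the boundary. Trakhinin \cite{Tr18} solved the isentropic compressible problem for a graph boundary when non-collinearity holds at every point, and also when the Taylor sign condition holds at every point. His proof uses the Nash--Moser iteration and loses derivatives. He showed that the problem with frozen coefficients is ill-posed when both conditions fail, and raised the question of whether it suffices that one of them holds at each point. J.~Zhang \cite{Zh} later removed the loss of derivatives and obtained the incompressible limit for isentropic flow, with the Taylor sign condition on the whole boundary.

The incompressible problem was studied under one of the two conditions in \cite{HW,LWZ1}. Gu--Wang \cite{GW} allowed different conditions on different components of the boundary. Li--Wang--Zhang \cite{LWZ2} then answered the incompressible version of Trakhinin's question, for constant density and a graph over $\mathbb T^2$.

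To our knowledge the compressible question has remained open, as has the incompressible limit whenever the Taylor sign condition fails somewhere. We settle both here.

\subsection{Main results}
On the boundary we set
\[
\Lambda(F)=\min_{\xi\perp n,\ |\xi|=1}\ \sum_j(F_j\cdot\xi)^2 .
\]
This is positive exactly where the $F_j$ are not all collinear. The \emph{mixed stability condition} is
\begin{equation}\label{eq:mixed}
\max\{-\pa_np,\ \Lambda(F)\}\ge c_0>0\qquad\text{at every point of the boundary}.
\end{equation}

Throughout, $s\ge4$ is an integer. For $\e>0$, the equations express $p^{(k)}=D_t^kp$ through spatial derivatives of $U$ of order at most $k$. By an \emph{$H^s$ state} we mean a bounded domain $\Om$ with boundary $\Ga$ of class $H^s$, together with $U\in H^s(\Om)$, such that $\e^2p(\overline\Om)\subset\mathcal I$ and
\begin{equation}\label{eq:comp}
F_j\cdot n=0,\qquad p^{(k)}=0\quad(0\le k\le s-1)\qquad\text{on }\Ga .
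\end{equation}
The conditions on $p^{(k)}$ are the usual compatibility conditions. States converge in $H^s$ if their boundaries do and if $U$ does after being pulled back to a fixed domain; see Section 2. A state is \emph{admissible} if it satisfies \eqref{eq:mixed} and $\Div(\rho F_j)=0$.

\begin{theorem}\label{thm:1}
Let $\e\in(0,1]$ and let $(\Om_0,U_0)$ be an admissible $H^s$ state. There is $T>0$ with the following properties.
\begin{itemize}
\item[1.] The problem \eqref{eq:sys}--\eqref{eq:ini} has a solution on $[0,T]$ which is a continuous curve of admissible $H^s$ states.
\item[2.] It is the only solution that is bounded in $H^s$.
\item[3.] If admissible states converge to $(\Om_0,U_0)$ in $H^s$, then their solutions eventually exist on $[0,T]$ and converge in $H^s$, uniformly in time.
\end{itemize}
\end{theorem}

The next theorem gives a lifespan that does not shrink as the sound speed tends to infinity.

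\begin{theorem}\label{thm:2}
In Theorem \ref{thm:1}, suppose that $\|U_0\|_{H^s}\le M$ and that $\e^2p_0$ takes values in a compact set $K\subset\mathcal I$. Assume one of the following:
\begin{itemize}
\item[(a)] $\e^{-2}\|\Div u_0\|_{H^{s-1}}+\e\|p^{(2)}(0)\|_{H^{s-2}}\le M$;
\item[(b)] $\e^{-1}\|\Div u_0\|_{H^{s-1}}\le M$, and $\Lambda(F_0)\ge c_0$ on all of $\Ga_0$.
\end{itemize}
Then $T$ and the $H^s$ bounds for $\Ga(t)$ and $U(t)$ depend only on $s,R,\Om_0,M,c_0,K$. In particular they are independent of $\e$.
\end{theorem}

\begin{theorem}\label{thm:3}
Fix a bounded domain $\Om_0$ with $H^s$ boundary.
\begin{itemize}
\item[1.] Let $U_0^\e$ satisfy the hypotheses of Theorem \ref{thm:2} uniformly as $\e\to0$, and let $(u_0^\e,F_0^\e,S_0^\e)\to(u_0,F_0,S_0)$ in $L^2$. Then $(\Ga^\e,u^\e,F^\e,S^\e)$ converges in $C([0,T];H^{s'})$ for every $s'<s$. The limit is the unique solution, bounded in $H^s$, of the problem with $\e=0$ and data $(u_0,F_0,S_0)$.
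\item[2.] Let $(u_0,F_0,S_0)\in H^s(\Om_0)$ satisfy $\Div u_0=\Div(R(0,S_0)F_{0j})=0$ and $F_{0j}\cdot n=0$. Suppose that \eqref{eq:mixed} holds for the incompressible pressure of these data. Then they are the limit in $H^s$ of a family as in part 1. Consequently the incompressible problem has a unique local $H^s$ solution.
\end{itemize}
\end{theorem}

Two ideas of \cite{LWZ2} guide the proof. The first is that the boundary gains half a derivative wherever $F$ is non-collinear, and that this gain pays for a Taylor coefficient of the wrong sign. The second is to build solutions by adding a small elliptic term to the equation of the boundary, so that the non-collinear theory applies everywhere.

In \cite{LWZ2} both steps go through the Dirichlet--Neumann operator, which does not describe the pressure of a compressible flow. We carry out the first step on the boundary flux of a bulk energy, and estimate the pressure separately by a wave equation. For the second we add six small artificial columns to $F$. The regularized problem then has exactly the form \eqref{eq:sys}--\eqref{eq:bc}. It is also reversible in time, and this leads to the continuous dependence.

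Several tools come from other works. Tangentially projected derivatives and the pointwise div--curl relation are due to Christodoulou--Lindblad \cite{CL}. The use of the wave equation for the pressure, and the construction of well-prepared data by an elliptic system, follow \cite{LL,Zh}. Compatibility conditions are restored as in Rauch--Massey \cite{RM}. We compare two solutions on the intersection of their domains, as in \cite{IPTT}. Deducing strong continuity in time from weak continuity and an energy is classical \cite{MB}.

Section 2 fixes coordinates and collects basic estimates. Section 3 derives the equations for the pressure and the boundary. Section 4 introduces the regularized system and proves the uniform estimate, and Section 5 proves the theorems. The regularized system is solved in the Appendix.

\section{Harmonic coordinate and basic estimates}

We write $\|\cdot\|_j$ for the $H^j$ norm on a domain and $|\cdot|_\sigma$ for the $H^\sigma$ norm on a surface or a disc. The symbol $C(\cdot)$ denotes a nondecreasing function.

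The surface $\Ga_0$ is of class $C^{2,\alpha}$ for all $\alpha<1$. By smoothing it we obtain a smooth domain $\Om_*$, with boundary $\Ga_*$ and normal $n_*$, such that $\Ga_0$ and all nearby surfaces have the form
\[
\Ga=\{y+h(y)n_*(y):y\in\Ga_*\}
\]
with $h$ small in $C^{1,1/2}$. We put $|\Ga|_\sigma=|h|_\sigma$. Let $\Psi_h$ be the harmonic map on $\Om_*$ equal to $y+hn_*$ on $\Ga_*$. It is a diffeomorphism onto the domain $\Om$ enclosed by $\Ga$, and $h\mapsto\Psi_h$ is affine and continuous from $H^{s-1/2}$ to $H^s$. Composition with $\Psi_h^{\pm1}$ preserves $H^j$ for $0\le j\le s$, with constant $C(|\Ga|_{s-1/2})$. We identify a state with
\[
\sU=(h,U\circ\Psi_h)\in H^s(\Ga_*)\times H^s(\Om_*).
\]
Boundedness and convergence of states refer to this space.

We also cover $\Ga_0$ by finitely many small cylinders $Q_\nu$, $\nu\ge1$, called charts. In a neighborhood of each one, after a rigid motion, every domain close to $\Om_0$ is given by $x_3<f(x')$, where $x'=(x_1,x_2)$. Choose $\chi_\nu\in C_c^\infty(Q_\nu)$ and $\chi_0\in C_c^\infty(\Om_0)$ with $\sum_{\nu\ge0}\chi_\nu^2=1$ near $\overline{\Om_0}$. In a chart we write
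\[
\ul g(x')=g(x',f(x')),\qquad N=(-\nabla'f,1),\qquad \fa=-\ul{\pa_3p},
\]
so that $-\pa_np=|N|\fa$. On functions of $(t,x')$ we let $D_t=\pa_t+\ul{u}'\cdot\nabla'$, where a prime on a vector denotes its first two components. Then $D_t\ul g=\ul{D_tg}$.

By the chain rule, the derivatives of order $s$ of $h$ and of $f=f_\nu$ are linear combinations of each other, up to terms controlled by $|\Ga|_{s-1/2}$. Hence $|f_\nu|_s\le C(|\Ga|_s)$ and
\begin{equation}\label{eq:charts}
|\Ga|_s\le C(|\Ga|_{s-1/2})\Big(1+\sum_{\nu\ge1}|\ul{\chi_\nu}\nabla'^sf_\nu|_0\Big).
\end{equation}

\begin{lemma}\label{lem:prod}
Let $l\ge3$. Let $g_i\in H^{l-o_i}(\Om)$ be at least two functions, with integers $o_i\ge1$ and $o=\sum o_i\le l+1$. Then $\|\prod g_i\|_{l+1-o}\le C\prod\|g_i\|_{l-o_i}$.
\end{lemma}
\begin{proof}
Since $l-1>3/2$, the Sobolev product rule gives $H^{l-o_1}\cdot H^{l-o_2}\subset H^{l-(o_1+o_2-1)}$. Iterate.
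\end{proof}

\begin{lemma}\label{lem:ell}
Let $\mathsf A\in H^{s-1}(\Om)$ be a symmetric matrix with $\mathsf A\ge c>0$. For $2\le j\le s$, the operator $-\Div(\mathsf A\nabla\,\cdot\,)$ is an isomorphism from $H^j\cap H^1_0$ onto $H^{j-2}$. Its inverse is bounded in terms of $c$, $\|\mathsf A\|_{s-1}$ and $|\Ga|_{s-1/2}$.
\end{lemma}
\begin{proof}
Pulling back by $\Psi_h$ gives an operator of the same form on the smooth domain $\Om_*$, with coefficients in $H^{s-1}\subset C^1$. The usual regularity theory for the Dirichlet problem applies to it.
\end{proof}

In a chart let $\tau_i=e_i+\pa_if(x')e_3$ for $i=1,2$. For $I=(i_1,\dots,i_s)\in\{1,2\}^s$ we define
\[
g_I=\nabla^sg(\tau_{i_1},\dots,\tau_{i_s}),\qquad \pa_I'=\pa'_{i_1}\cdots\pa'_{i_s},\qquad \psi_I=\pa_I'f .
\]
No derivative falls on the $\tau_i$ in the definition of $g_I$. For $\nu=0$ we let $g_I$ run over all derivatives of $g$ of order $s$.

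\begin{lemma}[\cite{CL}]\label{lem:hodge}
In a chart, every derivative of order $s$ of a vector field $v$ is a linear combination of the components of the $v_I$, of $\nabla^{s-1}\Div v$ and of $\nabla^{s-1}\curl v$. The coefficients are smooth functions of $\nabla'f$.
\end{lemma}
\begin{proof}
Freeze $\tau_1,\tau_2,N$ at a point. Since $\nabla=N\pa_3+(\pa_{\tau_1},\pa_{\tau_2},0)$, the quantities $N\cdot\pa_3v$ and $N\times\pa_3v$ equal $\Div v$ and $\curl v$ up to derivatives along $\tau_1,\tau_2$. They determine $\pa_3v$. Apply this to the derivatives of $v$ of order $s-1$, and use induction on the number of factors $\pa_3$.
\end{proof}

\section{Evolution equations for the pressure and the free boundary}

In this section and the next, $F$ may have any finite number of columns, and the constraint $\Div(\rho F_j)=0$ is not assumed. We consider smooth solutions of \eqref{eq:sys}--\eqref{eq:bc} under the following standing hypothesis, with fixed $c_1>0$ and fixed compact $K_1\subset\mathcal I$.
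\begin{itemize}
\item[(H)] The function $h$ lies in a fixed small $C^2$ neighborhood of the one describing $\Ga_0$, and $\e^2p\in K_1$. Each chart is labelled either as a \emph{Taylor chart}, in which $\fa\ge c_1$, or as an \emph{elastic chart}, in which $\sum_j\ul{F_j}'\otimes\ul{F_j}'\ge c_1$.
\end{itemize}
For the data of Theorem \ref{thm:2}, $\nabla p_0$ and $F_0$ are Lipschitz with constant $CM$. By \eqref{eq:mixed}, (H) therefore holds initially with a margin, once the charts are small in terms of $\Om_0,M,c_0$.

We set $\iota=1$ in general. If all charts are elastic we also allow $\iota=0$. These choices correspond to cases (a) and (b). With the weights $w_k=\e^{(k-\iota)_+}$, define
\begin{align*}
\cE&=|\Ga|_s+\|(u,F,S)\|_s+\sum_{k=0}^sw_k\|p^{(k)}\|_{s-k},\\
\cL&=|\Ga|_{s-1/2}+\|(u,F,S)\|_{s-1}+\sum_{k=0}^{s-1}w_{k+1}\|p^{(k)}\|_{s-1-k}.
\end{align*}
Note that $\cE$ controls $\|p\|_s$ without a weight. The shifted weights in $\cL$ will make its variation in time small uniformly in $\e$. The functions $C(\cE)$ and $C(\cL)$ below do not depend on $\e$.

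\subsection{The pressure and the vorticity}
Set
\[
\sigma_j=\Div F_j+\beta Z_jp,\qquad \mathsf A=\rho^{-1}\mathrm{Id}+\beta\sum_jF_j\otimes F_j,\qquad\cA=-\Div(\mathsf A\nabla\,\cdot\,).
\]
Since $D_t\Div F_j=Z_j\Div u=-Z_j(\beta p^{(1)})$, we have
\begin{equation}\label{eq:sigma}
D_t\sigma_j=(D_t\beta)Z_jp-(Z_j\beta)p^{(1)}=-\e^2(\pa_Sb)(Z_jS)\,p^{(1)} .
\end{equation}
Apply $D_t$ to $\beta p^{(1)}+\Div u=0$ and insert the momentum equation. This gives
\begin{equation}\label{eq:p0}
\beta p^{(2)}+\cA p=G_0-\sum_jZ_j\sigma_j,
\end{equation}
where
\[
G_0=\tr(\nabla u)^2-(D_t\beta)p^{(1)}-\sum_j\big(\tr(\nabla F_j)^2+\beta Z_jp\,\Div F_j\big).
\]
Further material derivatives yield
\begin{equation}\label{eq:pk}
\beta p^{(k+2)}+\cA p^{(k)}=G_k\qquad(k\ge1),
\end{equation}
with
\begin{equation}\label{eq:rec}
G_{k+1}=D_tG_k-(D_t\beta)p^{(k+2)}-[D_t,\cA]p^{(k)} .
\end{equation}
For $k=0$ the term $-\sum_jZ_jD_t\sigma_j$ is to be added to the right side of \eqref{eq:rec}. All the $p^{(k)}$ vanish on $\Ga(t)$.

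\begin{lemma}\label{lem:G}
We have $w_k\|G_k\|_{s-2-k}\le C(\cL)$ for $0\le k\le s-2$. In this bound only the $p^{(l)}$ with $l\le k+1$ are used. Moreover $w_{s-2}\|G_{s-1}\|_0\le C(\cE)$.
\end{lemma}
\begin{proof}
By a \emph{factor} we mean either $\pa^\alpha v$, where $v$ is a component of $(u,F,S)$, or $\pa^\alpha p^{(l)}$. Its \emph{order} is $|\alpha|$, respectively $|\alpha|+l$, and is required to be positive. A \emph{monomial} is $\e^{2a}c(\e^2p,S,F)$ times a product of factors, with $c$ smooth and $a\ge0$. Its order is the sum of the orders of its factors. If its pressure factors are $\pa^{\alpha_i}p^{(l_i)}$, its \emph{degree} is $\sum_i(l_i+1)-2a$.

A spatial derivative raises the order by one and does not raise the degree. Now compute $D_t$ from the equations for $u,F,S$ and from $D_tp^{(l)}=p^{(l+1)}$. It raises the order by one and the degree by at most one. When it falls on a coefficient $c$, it does not raise the degree. Neither operation lowers the number of factors.

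We claim that $G_k$ is a sum of monomials of order $k+2$, with at least two factors, and of degree at most $k$. For $G_0$ this can be read off. The three terms in \eqref{eq:rec} have order $k+3$, at least two factors, and degree at most $k+1$. For the second term note that $D_t\beta=\e^4(\pa_1b)p^{(1)}$. For the third use $[D_t,\pa_i]=-\pa_iu\cdot\nabla$. The additional term for $k=0$ has the same properties by \eqref{eq:sigma}. This proves the claim.

For $\kappa\ge0$ and $x_i\ge0$ we have $\sum(x_i-\kappa)_+\le(\sum x_i-\kappa)_+$. Take $x_i=l_i+1$ and $\kappa=\iota$ or $\iota+1$. For a monomial of degree at most $k$ this gives
\[
w_k\e^{2a}\le\prod_iw_{l_i+1},\qquad w_{k-1}\e^{2a}\le\prod_iw_{l_i}.
\]
The first inequality and Lemma \ref{lem:prod} with $l=s-1$ prove the first bound. The second inequality and Lemma \ref{lem:prod} with $l=s$ prove the other.
\end{proof}

The curls $\omega=\curl u$ and $\xi_j=\curl F_j$ satisfy
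\begin{equation}\label{eq:curl}
D_t\omega-\sum_jZ_j\xi_j=\mathcal Q_0-\nabla\rho^{-1}\times\nabla p,\qquad D_t\xi_j-Z_j\omega=\mathcal Q_j,
\end{equation}
where the $\mathcal Q$'s are quadratic forms in $(\nabla u,\nabla F)$. The right sides of \eqref{eq:sigma} and \eqref{eq:curl} are bounded in $H^{s-1}$ by $C(\cE)$.

\subsection{The free boundary}
The next lemma shows how each stability condition acts on the top derivatives $\psi_I$ of the boundary.

\begin{lemma}\label{lem:bdry}
In every chart,
\begin{equation}\label{eq:bdry}
\ul{p_I}=\fa\psi_I+r_1,\qquad \ul{u_I}\cdot N=D_t\psi_I+r_2,
\end{equation}
where
\[
|r_1|_{1/2}+|r_2|_0+|\ul{\chi_\nu}\,\ul{u_I}\cdot N|_{-1/2}\le C(\cE).
\]
In a Taylor chart, $|D_t\fa|_{L^\infty}\le C(\cE)$. In an elastic chart,
\begin{equation}\label{eq:gain}
|\nabla'f|_{s-1/2}\le C(\cL)(1+\|F\|_s).
\end{equation}
\end{lemma}
\begin{proof}
The chain rule gives
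\begin{equation}\label{eq:chain}
\ul{g_I}=\pa_I'\ul g-\ul{\pa_3g}\,\psi_I+r(g).
\end{equation}
Here $r(g)$ is a sum of terms $\ul{\nabla^kg}\prod_i\nabla'^{j_i}f$ with $2\le k\le s-1$, $j_i\ge1$ and $\sum(j_i-1)=s-k$. The trace lies in $H^{s-k-1/2}$ and the product lies in $H^{k-1}$. Both exponents are at least $1/2$, and their sum is $s-3/2>3/2$. The product rule in two dimensions gives $|r(g)|_{1/2}\le C(|\Ga|_s)\|g\|_s$.

For $g=p$ we have $\ul p=0$, which gives the first identity. For $g=u$ we obtain the bound in $H^{-1/2}$, because $\ul u\in H^{s-1/2}$.

Differentiating $D_tf=\ul{u_3}$ gives $D_t\pa_i'f=\pa_i'\ul u\cdot N$. Apply $s-1$ more derivatives. The commutators are bounded in $L^2$ in terms of $|f|_s$ and $|\ul u|_{s-1}$. Together with \eqref{eq:chain}, this proves the second identity.

If there is a Taylor chart, then $w_1=1$. So $D_t\pa_3p=\pa_3p^{(1)}-\pa_3u\cdot\nabla p$ is bounded in $H^{s-2}\subset L^\infty$ by $C(\cE)$.

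In an elastic chart, the conditions $\ul{F_j}\cdot N=0$ can be solved for the slope:
\begin{equation}\label{eq:slope}
\nabla'f=\Big(\sum_j\ul{F_j}'\otimes\ul{F_j}'\Big)^{-1}\sum_j(\ul{F_j}\cdot e_3)\,\ul{F_j}' .
\end{equation}
Since $|\ul F|_{s-1/2}\le C(\cL)\|F\|_s$, the Moser inequality gives \eqref{eq:gain}.
\end{proof}

\section{$\delta$-regularized system}

Call a state \emph{regularized} if the following hold:
\begin{itemize}
\item[R1.] $\Ga$ and $U$ are $C^\infty$, and $p^{(k)}=0$ on $\Ga$ for every $k$;
\item[R2.] every smooth vector field on $\overline\Om$ tangent to $\Ga$ is a combination of the $F_j$ with smooth coefficients.
\end{itemize}
To arrange R2 on a smooth domain, take a smooth function $\phi$ that is positive in $\Om$ and vanishes exactly to first order on $\Ga$. Then append to $F$ the six columns
\begin{equation}\label{eq:extra}
\delta\,\phi\,e_i,\qquad\delta\,\nabla\phi\times e_i\qquad(i=1,2,3),
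\end{equation}
with $\delta>0$. They suffice because $v\cdot\nabla\phi$ is a smooth multiple of $\phi$ whenever $v$ is tangent to $\Ga$. The \emph{$\delta$-regularized system} is \eqref{eq:sys}--\eqref{eq:bc} with these nine columns. We regard a state with three columns as one whose last six columns vanish.

The purpose of this section is to prove the following.

\begin{proposition}\label{pro:seq}
Let $\e\in(0,1]$ and let $\sU_0$ be an $H^s$ state which satisfies (H) with a margin and has $\cE\le M_1$. There are $T,M_2>0$, depending only on $M_1$, the setting of (H) and the margin, and a sequence of smooth solutions $\sU^k$ with nine columns on $[-T,T]$, such that
\begin{itemize}
\item[1.] $\sU^k(0)\to\sU_0$ in $H^s$;
\item[2.] on $[-T,T]$ we have $\cE\le M_2$, and (H) holds with half the margin.
\end{itemize}
\end{proposition}

We need an existence result for fixed $\e$ and $\delta$, which is proved in the Appendix.

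\begin{proposition}\label{pro:reg}
Every regularized state launches a smooth solution of \eqref{eq:sys}--\eqref{eq:bc}. This solution can be continued as long as $\cE$ is bounded, (H) holds, and the flow map stays $C^1$-close to the identity.
\end{proposition}

\subsection{Initial data of the regularized system}

\begin{lemma}\label{lem:dense}
For fixed $\e>0$, every $H^s$ state is the limit in $H^s$ of regularized states with nine columns.
\end{lemma}
\begin{proof}
\emph{Step 1: tangency.} Use normal coordinates $(y,r)$ near $\Ga_*$, so that $\Ga=\{r=h(y)\}$. Let $X$ and $X^r$ be the $y$- and $r$-components of $F_j|_\Ga$, viewed on $\Ga_*$. They belong to $H^{s-1/2}$, and tangency means that $Xh=X^r$.

Let $J_k$ be Friedrichs mollifiers on $\Ga_*$ and put $h^k=J_kh$. Then
\[
X^r-Xh^k=(1-J_k)X^r+[J_k,X]h .
\]
The operators $[J_k,X]$ are uniformly bounded on $H^{s-1/2}$. Indeed, in local coordinates and with $P=\langle\nabla'\rangle^{s-1/2}$,
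\[
P[J_k,X]=[J_k,X]P+J_k[P,X]-[P,X]J_k .
\]
The first term is handled by the Friedrichs lemma, and the others by the commutator estimate $|[P,X]g|_0\le C|X|_{s-1/2}|g|_{s-1/2}$ of \cite{KP}. Also $[J_k,X]g\to0$ for smooth $g$. Hence $X^r-Xh^k\to0$ in $H^{s-1/2}$.

For each $k$, approximate $U\circ\Psi_h$ in $H^s(\Om_*)$ by a smooth function, and transfer it to the new domain by $\Psi_{h^k}$. Near the boundary we transfer the components of $F_j$ in the coordinates $(y,r)$. If the approximation is close enough, the defect of tangency still tends to zero in $H^{s-1/2}$. We subtract a smooth extension of this defect from the $r$-component. In the same way we restore $p=0$ on the boundary. Finally we append the columns \eqref{eq:extra}, with $\delta=\delta_k$ so small that they tend to zero in $H^s$.

\emph{Step 2: compatibility.} Write \eqref{eq:sys} as $D_tU=\sum_i\mathsf B_i(U)\pa_iU$. Let $r$ now denote the normal coordinate of $\Om_*$ transferred by $\Psi_{h^k}$, and let $\mathsf n=\nabla r$. On the boundary $F_j\cdot\mathsf n=0$, so there
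\[
\Big(\sum_i\mathsf n_i\mathsf B_i\Big)(u,F,p,S)=-(\rho^{-1}p\,\mathsf n,\ 0,\ \beta^{-1}\mathsf n\cdot u,\ 0).
\]
Taking powers of this matrix, we find on the boundary
\[
p^{(l)}=c_l\,\pa_r^lp+\cdots\quad(l\text{ even}),\qquad p^{(l)}=c_l\,\mathsf n\cdot\pa_r^lu+\cdots\quad(l\text{ odd}).
\]
The coefficient $c_l$ is a nowhere vanishing smooth function of $\rho,\beta,|\mathsf n|$. The omitted terms contain only normal derivatives of order less than $l$. So we can achieve $p^{(l)}=0$ for $l=1,2,\dots$ in turn, by changing the $l$-th normal derivative of $p$ or $u$ and no lower one.

Let $l\le s-1$. The trace of $p^{(l)}$ in $H^{s-l-1/2}$ depends continuously on $\sU\in H^s$, and it vanishes for the given state. The required change therefore tends to zero in $H^{s-l-1/2}$. By the inverse trace theorem it is produced by a smooth correction that tends to zero in $H^s$.

For $l\ge s$ we use corrections $r^l\theta(r/d_l)g_l(y)$, where $\theta$ is a cutoff equal to $1$ near $0$. Their norms in $H^l$ tend to zero with $d_l$. If $d_l\to0$ fast enough, their sum is smooth and has $H^s$ norm below $1/k$.
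\end{proof}

\begin{remark}
Step 2 leaves the boundary values of $\pa_np$ and $F$ unchanged. It works equally well if $\rho F_j$ is held fixed in place of $F_j$. With $\rho F_j=\curl(\phi A_j)$ and arbitrary smooth $A_j$, the constraints hold and $F_j|_\Ga$ is an arbitrary tangent field. Thus $\pa_np_0$ and $F_0$ can be prescribed freely on any smooth boundary. In particular, there are many admissible data for which neither stability condition holds on the whole of a connected $\Ga_0$.
\end{remark}

\subsection{Energy estimate independent of $\e$ and $\delta$}
We define $E=E_1+E_2+E_3$ by
\begin{align*}
E_1&=\sum_{\nu\ge0}\sum_I\int_{\Om(t)}\chi_\nu^2\big(\rho|u_I|^2+\rho|F_I|^2+\beta p_I^2\big)dx+\sum_{\text{Taylor charts}}\sum_I\int\ul{\chi_\nu}^2\fa\,\psi_I^2\,dx',\\
E_2&=\|(\omega,\xi,\sigma)\|_{s-1}^2+\|S\|_s^2,\\
E_3&=w_{s-1}^2\int_{\Om(t)}\big(\beta|p^{(s)}|^2+\mathsf A\nabla p^{(s-1)}\cdot\nabla p^{(s-1)}\big)dx .
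\end{align*}
Clearly $E\le C(\cE)$.

\begin{lemma}\label{lem:coer}
Under (H), $\cE\le C(\cL)(1+E^{1/2})$.
\end{lemma}
\begin{proof}
Since $w_s=\e w_{s-1}$, the energy $E_3$ controls $w_s\|p^{(s)}\|_0$ and $w_{s-1}\|p^{(s-1)}\|_1$. For $k\le s-2$, apply Lemma \ref{lem:ell} to \eqref{eq:p0} or \eqref{eq:pk}. Using Lemma \ref{lem:G} and $\e^2w_k\le w_{k+2}$, we get
\[
w_k\|p^{(k)}\|_{s-k}\le C(\cL)\big(1+w_{k+2}\|p^{(k+2)}\|_{s-k-2}+\|\sigma\|_{s-1}\big).
\]
Downward induction on $k$ bounds all the pressure terms of $\cE$.

Next, $\Div u=-\beta p^{(1)}$ and $\Div F_j=\sigma_j-\beta Z_jp$ are bounded in $H^{s-1}$. Lemma \ref{lem:hodge} then bounds $\|(u,F)\|_s$. Finally, $\ul{\chi_\nu}\psi_I$ is bounded in $L^2$ by $E_1$ in Taylor charts and by \eqref{eq:gain} in elastic charts. So \eqref{eq:charts} bounds $|\Ga|_s$.
\end{proof}

\begin{lemma}\label{lem:dE}
Smooth solutions satisfying (H) obey
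\begin{equation}\label{eq:dE}
\frac{d}{dt}E=B,\qquad |B|\le C(\cE).
\end{equation}
The functional $B$ is defined on all $H^s$ states satisfying (H). It is a finite sum of $L^2$ pairings and $H^{1/2}$--$H^{-1/2}$ pairings of the quantities that appear in the proof.
\end{lemma}
\begin{proof}
\emph{Estimate of $E_1$.} The vectors $\tau_i$ are Lipschitz in $(t,x)$, since $\nabla'^2f$ and $\pa_t\nabla'f$ are bounded in $H^{s-2}\subset L^\infty$. Apply $\nabla^s$ to \eqref{eq:sys} and contract with the $\tau_i$. By Lemma \ref{lem:prod},
\begin{align*}
D_tu_I+\rho^{-1}\nabla p_I-\sum_jZ_jF_{j,I}&=R_1,\\
D_tF_{j,I}-Z_ju_I&=R_{2,j},\\
\beta D_tp_I+\Div u_I&=R_3,
\end{align*}
with right sides bounded in $L^2$ by $C(\cE)$. The commutator with $\beta$ requires only $\e^2\|p^{(1)}\|_{s-1}$.

Multiply these equations by $2\chi_\nu^2\rho u_I$, $2\chi_\nu^2\rho F_{j,I}$ and $2\chi_\nu^2p_I$, and integrate. The fields $Z_j$ are tangent and give no boundary term. Since $\|p_I\|_0\le C(\cE)$ without a weight, the terms $p_IR_3$ and $p_Iu_I\cdot\nabla\chi_\nu^2$ are bounded uniformly in $\e$. Thus the time derivative of the volume integral in $E_1$ equals
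\[
-2\int\ul{\chi_\nu}^2\,\ul{p_I}\;\ul{u_I}\cdot N\,dx'
\]
plus $L^2$ pairings bounded by $C(\cE)$. For $\nu=0$ there is no boundary integral.

Insert \eqref{eq:bdry}. The contribution of $r_1$ is a bounded $H^{1/2}$--$H^{-1/2}$ pairing. In an elastic chart so is the contribution of $\fa\psi_I$, whatever the sign of $\fa$, because $|\fa\psi_I|_{1/2}\le C(\cE)$ by \eqref{eq:gain}. In a Taylor chart this contribution is
\begin{multline*}
-2\int\ul{\chi_\nu}^2\fa\psi_I(D_t\psi_I+r_2)\,dx'=-\frac d{dt}\int\ul{\chi_\nu}^2\fa\psi_I^2\,dx'\\
+\int\big(D_t(\ul{\chi_\nu}^2\fa)+\ul{\chi_\nu}^2\fa\,\nabla'\cdot\ul u'\big)\psi_I^2\,dx'-2\int\ul{\chi_\nu}^2\fa\psi_Ir_2\,dx' .
\end{multline*}
The first term on the right cancels the derivative of the boundary part of $E_1$. The other two are bounded by Lemma \ref{lem:bdry}.

\emph{Estimate of $E_2$.} Differentiate \eqref{eq:sigma} and \eqref{eq:curl} up to $s-1$ times, and $D_tS=0$ up to $s$ times. The commutators are bounded in $L^2$ by Lemma \ref{lem:prod}. The resulting system is symmetric and involves only $D_t$ and the $Z_j$, so its energy identity has no boundary term.

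\emph{Estimate of $E_3$.} Multiply \eqref{eq:pk} for $k=s-1$ by $2w_{s-1}^2p^{(s)}$, which vanishes on $\Ga(t)$, and integrate. The functions $\nabla u$, $D_t\mathsf A$ and $\beta^{-1}D_t\beta$ are bounded by $C(\cE)$. Since $w_{s-1}^2=w_{s-2}w_s$, we obtain
\[
\Big|\frac d{dt}E_3\Big|\le C(\cE)E_3+2\,w_{s-2}\|G_{s-1}\|_0\;w_s\|p^{(s)}\|_0\le C(\cE)
\]
by Lemma \ref{lem:G}.
\end{proof}

\subsection{Approximation sequence}
\begin{proof}[Proof of Proposition \ref{pro:seq}]
Take the regularized states of Lemma \ref{lem:dense}. For large $k$ they have $\cE\le M_1+1$ and satisfy (H) with almost the full margin. Proposition \ref{pro:reg} gives smooth solutions.

Suppose that (H) holds and $\cE\le M_2$ on $[0,t]$, with $t\le1$. There
\[
|\pa_th|_{s-1}+\|D_t(u,F,S)\|_{s-1}+\sum_{l=0}^{s-1}w_{l+1}\|D_tp^{(l)}\|_{s-1-l}\le C(M_2).
\]
By interpolation, $|h(t)-h(0)|_{s-1/2}\le C(M_2)t^{1/2}$. With Lemma \ref{lem:dE} we conclude that
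\[
\cL(t)\le\cL(0)+C(M_2)t^{1/2},\qquad E(t)\le E(0)+C(M_2)t .
\]
If $C(M_2)t^{1/2}\le1$, Lemma \ref{lem:coer} gives $\cE(t)\le C_1$, where $C_1$ depends on $M_1$ but not on $M_2$. We choose $M_2=2(C_1+M_1+1)$.

The quantities in (H) change by at most $C(M_2)t^{1/2}$; for $\fa$ in Taylor charts this follows from Lemma \ref{lem:bdry}. The flow map moves by at most $C(M_2)t$ in $C^1$. A continuity argument and Proposition \ref{pro:reg} now give the result on a uniform interval $[0,T]$. The symmetry $(t,u)\mapsto(-t,-u)$ gives it on $[-T,0]$.
\end{proof}

\section{Well-posedness of the original system}

\subsection{Taking the limit $\delta\to0$}\label{sec:lim}
Let the data be as in Theorem \ref{thm:2}. For fixed $\e$, every admissible state satisfies (a) with some $M$, so this also covers Theorem \ref{thm:1}.

Since $p^{(1)}=-\beta^{-1}\Div u$, the hypotheses bound $w_k\|p^{(k)}(0)\|_{s-k}$ for $k\le\iota+1$. For $k\ge\iota$ we have $w_{k+2}=\e^2w_k$. So \eqref{eq:p0}, \eqref{eq:pk} and Lemma \ref{lem:G} bound the remaining terms one after another. Hence $\cE(0)\le M_1$ with $M_1$ independent of $\e$.

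The solutions $\sU^k$ of Proposition \ref{pro:seq} are bounded in $L^\infty(H^s)$. For fixed $\e$, their time derivatives are bounded in $L^\infty(H^{s-1})$. A subsequence therefore converges in $C([0,T];H^{s'})$ for all $s'<s$, and weakly in $H^s$ at each time.

The limit solves \eqref{eq:sys}--\eqref{eq:ini}. At each time it satisfies \eqref{eq:comp}, (H) and $\cE\le M_2$. Its six artificial columns vanish initially and satisfy $D_tF_j=(\nabla u)F_j$, so they vanish identically. This proves existence, with the bounds of Theorem \ref{thm:2}.

\subsection{Uniqueness}
We treat $\e>0$ and $\e=0$ together. A solution bounded in $H^s$ has $D_tp\in L^\infty(H^{s-1})$. For $\e>0$ this is clear from the equation. For $\e=0$, write \eqref{eq:p0} in Lagrangian coordinates. Its coefficients and right side are Lipschitz in time with values in $H^{s-1}$ and $H^{s-2}$, because $D_tZ_j\sigma_j=0$. The claim then follows from Lemma \ref{lem:ell}. In both cases $D_t\fa$ is bounded.

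\begin{proposition}\label{pro:uniq}
Let $\e\in[0,1]$. Two solutions of \eqref{eq:sys}--\eqref{eq:ini} that are bounded in $H^s$ and have the same data coincide as long as one of them satisfies the mixed stability condition.
\end{proposition}
\begin{proof}
Label the solutions $A$ and $B$. It suffices to prove equality for a short time, so we may assume that both satisfy (H). Put $[g]=g^A-g^B$ and
\[
\Om=\Om^A(t)\cap\Om^B(t),\qquad W=([u],[F],[S],\e[p]),\qquad \mathcal D=\|W\|_{L^2(\Om)}^2+|h^A-h^B|_0^2 .
\]
In a chart, $\pa\Om$ is the Lipschitz graph of $\min(f^A,f^B)$. We denote its normal by $N$ and put $\zeta=f^A-f^B$. Both $|\zeta|$ and $|h^A-h^B|$ are comparable to the distance from a point of $\Ga^A$ to $\Ga^B$. Hence
\[
|\zeta|_0^2\le C\mathcal D,\qquad |h^A-h^B|_0^2\le C\sum_\nu|\ul{\chi_\nu}\zeta|_0^2 .
\]

\emph{Step 1: the energy of the difference.} Subtract the equations, keeping the coefficients of $A$. The remainders are $O(|W|)$, and $O(\e|W|)$ in the pressure equation. For
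\[
\mathcal J=\int_\Om\Big(\rho^A\big(|[u]|^2+|[F]|^2+[S]^2\big)+\beta^A[p]^2\Big)dx
\]
we obtain
\[
\mathcal J'\le C\mathcal D+C\int_{\pa\Om}|W|^3-2\int_{\pa\Om}[p]\,[u]\cdot n .
\]
The cubic term arises on $\pa\Om\cap\Ga^B$, where $u^A\cdot n-V_n=[u]\cdot n$ and $F_j^A\cdot n=[F_j]\cdot n$. Since $W$ is Lipschitz, the $L^1$ trace inequality gives
\begin{equation}\label{eq:cubic}
\int_{\pa\Om}|W|^3\le C\int_\Om|W|^2(|W|+|\nabla W|)\le C\mathcal D .
\end{equation}
Where $\zeta>0$, the boundary conditions give
\[
[p]=\fa^A\zeta+O(\zeta^2),\qquad [u]\cdot N=D_t^A\zeta+O(|\zeta|).
\]
Where $\zeta<0$ the same formulas hold with $B$ in place of $A$. Where $\zeta=0$ we have $[p]=0$. Insert the partition of unity and integrate in time:
\begin{equation}\label{eq:diff}
\mathcal J+\sum_{\nu\ge1}\int\big((\ul{\chi_\nu}^2\fa)^A\zeta_+^2+(\ul{\chi_\nu}^2\fa)^B\zeta_-^2\big)dx'\le C\int_0^t\mathcal D .
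\end{equation}
The terms from Taylor charts are positive. It remains to control $\zeta$ in an elastic chart. Fix a cutoff $\tilde\chi(x')$ equal to $1$ on the projection of the support of $\chi_\nu$.

\emph{Step 2: half a derivative.} The field $[\rho F_j]$ is divergence free in $\Om$, so
\[
|\tilde\chi\,[\rho F_j]\cdot N|_{-1/2}\le C\mathcal D^{1/2}.
\]
By tangency of $F_j^A$ and $F_j^B$, we have on $\pa\Om$
\[
[\rho F_j]\cdot N=(\ul{\rho F_j}')^A\cdot\nabla'\zeta+O\big(|\zeta|+|W||\nabla'\zeta|\big).
\]
By \eqref{eq:cubic}, $|W|_{L^3}\le C\mathcal D^{1/3}$. By interpolation, $|\nabla'\zeta|_{L^3}\le C|\zeta|_2\le C\mathcal D^{1/4}$. So the error term is $O(\mathcal D^{1/2})$ in $L^{3/2}$, which embeds in $H^{-1/2}$. The Lipschitz vectors $(\ul{\rho F_j}')^A$ span $\R^2$, and therefore
\begin{equation}\label{eq:half}
|\tilde\chi\zeta|_{1/2}\le C\mathcal D^{1/2}.
\end{equation}

\emph{Step 3: low frequencies.} For a Lipschitz function $\Phi(t,x)$, conservation of mass gives
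\[
\Big|\int_{\Om^A(t)}\rho^A\Phi-\int_{\Om^B(t)}\rho^B\Phi\Big|\le C_\Phi\int_0^t\mathcal D^{1/2}.
\]
Take
\[
\Phi=\varphi(x')\,\theta\big((x_3-f^A)/\ell\big)\big/\ul{\rho}^A,
\]
where $\varphi$ is smooth and supported in the chart, $\theta$ is a cutoff with $\theta(0)=1$, and $\ell$ is small. The part of the difference coming from $\Om$ is at most $C_\varphi\ell^{1/2}\mathcal D^{1/2}$. The part between the two surfaces is $\int\varphi\zeta\,dx'+O_{\varphi,\ell}(\mathcal D)$. Thus
\[
\Big|\int\varphi\zeta\,dx'\Big|\le C_\varphi\ell^{1/2}\mathcal D^{1/2}+C_{\varphi,\ell}\Big(\mathcal D+\int_0^t\mathcal D^{1/2}\Big).
\]
Let $\kappa>0$. Expanding $\tilde\chi\zeta$ in a Fourier series, we find finitely many $\varphi_i$ such that
\[
|\tilde\chi\zeta|_0^2\le\kappa|\tilde\chi\zeta|_{1/2}^2+\sum_i\Big|\int\varphi_i\zeta\,dx'\Big|^2 .
\]
We use \eqref{eq:half} and choose $\ell$ small in terms of $\kappa$. This gives
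\[
|\tilde\chi\zeta|_0^2\le C\kappa\mathcal D+C_\kappa\Big(\mathcal D^2+\int_0^t\mathcal D\Big).
\]

For small $\kappa$, this and \eqref{eq:diff} yield $\mathcal D\le C\mathcal D^2+C\int_0^t\mathcal D$. Since $\mathcal D$ is continuous and $\mathcal D(0)=0$, Gronwall's inequality shows that $\mathcal D=0$.
\end{proof}

\subsection{Continuous dependence}
Fix $\e>0$; constants may now depend on it.

\begin{lemma}\label{lem:defect}
Let $\sU^k\rightharpoonup\sU$ weakly in $H^s$, where all are $H^s$ states satisfying (H) with $\cE\le M_2$. Put $d=\limsup\|\sU^k-\sU\|_{H^s}$. Then
\begin{gather*}
E(\sU)\le\liminf E(\sU^k),\qquad d^2\le C\limsup\big(E(\sU^k)-E(\sU)\big),\\
\limsup|B(\sU^k)-B(\sU)|\le Cd^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Consider a function $g$ of the state with values in a Sobolev space, either on a chart disc or, after pullback, on $\Om_*$. Call it \emph{controlled} if $g^k\rightharpoonup g$ and $\limsup\|g^k-g\|\le Cd$.

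By compactness, the convergence is strong in the norms that define $\cL$. In particular $\Psi_{h^k}\to\Psi_h$ in $H^s$, and the changes of variables between $\Ga_*$ and the chart discs converge in $H^{s-1/2}$. So $U$ is controlled in $H^s$ and $\ul U$ in $H^{s-1/2}$. The chain rule behind \eqref{eq:charts} shows that $f$ is controlled in $H^s$. In elastic charts, \eqref{eq:slope} shows that $\nabla'f$ is controlled in $H^{s-1/2}$.

The property is preserved by the derivatives, smooth functions and products used in Sections 3 and 4. Indeed, these operations are Lipschitz on bounded sets, which gives the bound by $Cd$. Strong convergence in lower norms identifies their weak limits. Hence both entries of every pairing in $B$ are controlled; here $\ul{u_I}$ is defined by \eqref{eq:chain}. For two controlled quantities,
\[
\langle g_1^k,g_2^k\rangle-\langle g_1,g_2\rangle=\langle g_1^k-g_1,\,g_2^k-g_2\rangle+o(1).
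\]
This proves the assertion on $B$.

In the same way $E=\|\mathcal V\|_{L^2}^2$ for a controlled vector $\mathcal V$, so that
\[
E(\sU^k)-E(\sU)=\|\mathcal V^k-\mathcal V\|_{L^2}^2+o(1).
\]
This proves the lower semicontinuity.

Finally, the proof of Lemma \ref{lem:coer} recovers the top derivatives from $\mathcal V$ by linear relations. These are the elliptic equations \eqref{eq:p0} and \eqref{eq:pk}, the formulas for the divergences, Lemma \ref{lem:hodge}, and the chain rule for $h$. Their coefficients and lower order terms, including $G_0,\dots,G_{s-2}$, are continuous in the norms of $\cL$, so they converge strongly. In elastic charts $f^k\to f$ in $H^s$, by \eqref{eq:gain} and compactness. Applying the same steps to the differences gives
\[
\|\sU^k-\sU\|_{H^s}\le C\|\mathcal V^k-\mathcal V\|_{L^2}+o(1),
\]
which is the remaining assertion.
\end{proof}

Let $\sU(t)$ be the solution from Section \ref{sec:lim}, and write $E(t),B(t)$ for the values along it. We claim that it satisfies the energy identity
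\begin{equation}\label{eq:id}
E(t)=E(0)+\int_0^tB .
\end{equation}
Fix $t_1\in[0,T]$ and apply Proposition \ref{pro:seq} to the state $\sU(t_1)$. This gives smooth solutions on an interval around $t_1$ whose length does not depend on $t_1$. By Proposition \ref{pro:uniq}, used forward and backward in time, they converge weakly to $\sU(t)$ at each $t\in[0,T]$ in this interval.

By \eqref{eq:dE} and lower semicontinuity, $E(t)\le E(t_1)+C|t-t_1|$. Exchanging $t$ and $t_1$ shows that $E$ is Lipschitz. The energies of the smooth solutions are uniformly Lipschitz, and at time $t_1$ they converge to $E(t_1)$. So Lemma \ref{lem:defect} gives $d(t)^2\le C|t-t_1|$. We pass to the limit in \eqref{eq:dE} once more, now using the assertion on $B$:
\[
E(t)\le E(t_1)+\int_{t_1}^tB+C|t-t_1|^2 .
\]
Exchanging $t$ and $t_1$ again, we find that
\[
\Big|E(t)-E(t_1)-\int_{t_1}^tB\Big|\le C|t-t_1|^2 .
\]
Summing over finer and finer partitions proves \eqref{eq:id}.

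The curve $\sU(t)$ is weakly continuous and $E(t)$ is continuous. By Lemma \ref{lem:defect}, $\sU\in C([0,T];H^s)$.

Now let admissible data converge to $\sU(0)$ in $H^s$. Decreasing $T$ slightly if necessary, their solutions $\sU^k$ exist on $[0,T]$ for large $k$, with uniform bounds. By compactness and uniqueness, $\sU^k(t_k)\rightharpoonup\sU(t)$ whenever $t_k\to t$. Put
\[
e(t)=\limsup_k\big(E(\sU^k(t))-E(t)\big)\ge0 .
\]
The identity \eqref{eq:id} holds for $\sU^k$ as well as for $\sU$. Fatou's lemma and Lemma \ref{lem:defect} give $e(t)\le C\int_0^te$, so $e=0$.

The energies are uniformly Lipschitz in time, hence $E(\sU^k(t_k))\to E(t)$. A last use of Lemma \ref{lem:defect} gives $\sU^k(t_k)\to\sU(t)$ in $H^s$. This is uniform convergence on $[0,T]$. Theorems \ref{thm:1} and \ref{thm:2} are proved. \qed

\subsection{Taking the limit $\e\to0$}
\begin{proof}[Proof of Theorem \ref{thm:3}]
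\emph{Part 1.} The bound $\cE\le M_2$ is uniform in $\e$. So $h$ and the pullbacks of $u,F,S$ are bounded in $L^\infty(H^s)\cap W^{1,\infty}(H^{s-1})$. Along a subsequence they converge in $C([0,T];H^{s'})$, while the pressure converges weak-$*$ in $L^\infty(H^s)$.

We have $\e^2p\to0$ and $\Div u=-\beta p^{(1)}=O(\e)$. Hence the limit solves \eqref{eq:sys}--\eqref{eq:ini} with $\e=0$. It also inherits (H). In case (a) this holds because the bound on $p^{(1)}$ makes $p$ converge in $C([0,T];H^{s'})$, and in case (b) there is no Taylor chart. By Proposition \ref{pro:uniq} the limit is unique, so the whole family converges.

\emph{Part 2.} Let $\mathcal R:H^{s-1}(\Om_0)\to H^s(\Om_0)$ be a bounded right inverse of the divergence. For example, extend to a ball and apply $\nabla\Delta^{-1}$. We look for
\[
q\in H^{s-1},\qquad \pi_k\in H^{s-k}\cap H_0^1\quad(0\le k\le s-2),
\]
and we set $\pi_{s-1}=\pi_s=0$ and
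\[
u_0^\e=u_0+\mathcal Rq,\qquad p_0^\e=\pi_0,\qquad S_0^\e=S_0,\qquad F_0^\e=\frac{R(0,S_0)}{R(\e^2\pi_0,S_0)}F_0 .
\]
The constraints on $F_0^\e$ then hold.

For $0\le k\le s-1$, expand $\mathcal C_k=D_t^k(\beta p^{(1)}+\Div u)$ by the rules in the proof of Lemma \ref{lem:G}, and substitute $\pi_l$ for $p^{(l)}$. The result is a sum of monomials of order $k+1$. It is therefore a smooth function of $(\e^2,q,\pi)$ with values in $H^{s-1-k}$. At $\e=0$,
\[
\mathcal C_0=q,\qquad\mathcal C_{k+1}=-\Div\big(R(0,S_0)^{-1}\nabla\pi_k\big)+\text{terms in }q,\pi_0,\dots,\pi_{k-1}.
\]
By Lemma \ref{lem:ell}, the triangular system $\mathcal C_0=\dots=\mathcal C_{s-1}=0$ has a unique solution at $\e=0$, and its derivative in $(q,\pi)$ is invertible there. For this solution $q=0$ and $\pi_0$ is the incompressible pressure.

The implicit function theorem gives a solution for small $\e$, at distance $O(\e^2)$. For $\e>0$, the equations $\mathcal C_k=0$ say precisely that $p^{(k)}(0)=\pi_k$ for all $k\le s$. So \eqref{eq:comp} and hypothesis (a) hold. The condition \eqref{eq:mixed} holds with $c_0/2$ when $\e$ is small.
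\end{proof}

\appendix
\section{Solvability of the regularized system}

We prove Proposition \ref{pro:reg}. Here $\e$ and the initial state are fixed, and constants may depend on them. We use the following linear result of Secchi \cite{Se1,Se2}.

\begin{lemma}\label{lem:secchi}
Consider a linear symmetric hyperbolic system with coefficients smooth on $[0,T]\times\overline\Om$, where $\Om$ is smooth and bounded. Assume that the boundary matrix has constant rank on $[0,T]\times\pa\Om$ and that the homogeneous boundary condition is maximal nonnegative. If the initial data are smooth and compatible to every order, there is a unique solution. It belongs to the anisotropic spaces $H_*^m$ for every $m$, and hence to $C^\infty([0,T]\times\overline\Om)$.
\end{lemma}

We work in Lagrangian coordinates $y$ on the initial domain. If $\eta$ is the flow map and $Y_j=F_{0j}\cdot\nabla_y$, then $u=\pa_t\eta$, $F_j=Y_j\eta$ and $S=S_0$. The equations determine a formal Taylor series of $(\eta,p)$ at $t=0$.

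Let $(\bar\eta,\bar p)$ be smooth and have this Taylor series. Put $\bar A=(\nabla\bar\eta)^{-\top}$ and $\bar\nabla=\bar A\nabla$, and compute $\bar\rho,\bar\beta$ from $(\bar p,S_0)$. We solve for $V=(u,F,p)$ the linear problem
\begin{equation}\label{eq:lin}
\begin{gathered}
\pa_tu+\bar\rho^{-1}\bar\nabla p=\sum_jY_jF_j,\qquad\pa_tF_j=Y_ju,\\
\bar\beta\pa_tp+\bar\nabla\cdot u=0,\qquad p|_{\pa\Om}=0,
\end{gathered}
\end{equation}
with the given initial values.

After multiplication of the first two equations by $\bar\rho$, the system is symmetric. Its boundary form is $2p\,u\cdot\bar An$. This form has rank two, and $p=0$ is maximal nonnegative for it. The formal Taylor series for \eqref{eq:lin} is that of the nonlinear problem, so the data are compatible by R1. Lemma \ref{lem:secchi} gives a smooth solution. Setting $\eta=\eta(0)+\int_0^tu$, we have $F_j=Y_j\eta$.

Write
\[
\tn{g}_m=\sum_{k\le m}\|\pa_t^kg\|_{m-k},\qquad X_m=\|\eta\|_m+\tn{(\pa_t\eta,Y\eta,p)}_m,
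\]
and define $\bar X_m$ in the same way from $(\bar\eta,\bar p)$. We assume that $\det\nabla\bar\eta$ is bounded below and that $\e^2\bar p$ stays in a compact subset of $\mathcal I$.

\begin{lemma}\label{lem:lin}
For $m\ge4$ and bounded $t$,
\begin{equation}\label{eq:X}
X_m(t)\le C_m\Big(1+X_m(0)+\int_0^t(X_m+\bar X_m)\Big),
\end{equation}
where $C_m$ depends on the two pairs only through $\sup_{[0,t]}(X_{m-1}+\bar X_{m-1})$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ denote any of $\pa_t,Y_j$. Since $\mathcal T\bar\eta$ is a component of $(\pa_t\bar\eta,Y\bar\eta)$, the coefficient $\bar A$ has one more derivative in these directions:
\[
\tn{\bar A}_{l-1}+\tn{\mathcal T\bar A}_{l-1}\le C_m(1+\bar X_l)\qquad(l=m-1,m).
\]
As $m-2\ge2$, the Sobolev inequalities give
\begin{gather}
\tn{gg'}_{m-1}\le C\big(\tn g_{m-2}\tn{g'}_{m-1}+\tn g_{m-1}\tn{g'}_{m-2}\big),\label{eq:p1}\\
\|[\pa_{t,y}^{m-1},g]g'\|_0\le C\tn g_{m-1}\tn{g'}_{m-2}.\label{eq:p2}
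\end{gather}
Call a quantity \emph{acceptable} if it is bounded by the right side of \eqref{eq:X}. By integration in time, $\|\eta\|_m$, $\|\bar\eta\|_m$ and $\tn V_{m-1}$ are acceptable.

\emph{Tangential derivatives.} Apply a product $\mathcal T^m$ of $m$ fields to \eqref{eq:lin}. By \eqref{eq:p1}, the commutators have $L^2$ norm at most $C_m(1+X_m+\bar X_m)$. Moreover $\mathcal T^mp=0$ on the boundary. Perform the $L^2$ estimate with respect to the measure $\det\nabla\bar\eta\,dy$, for which $\bar\nabla$ is formally skew. It shows that $\|\mathcal T^mV\|_0$ is acceptable.

\emph{Curl and divergence.} Put
\[
\omega=\bar\nabla\times u,\qquad\xi_j=\bar\nabla\times F_j,\qquad\sigma_j=\bar\nabla\cdot F_j+\bar\beta Y_jp .
\]
Since $\bar\nabla\times\bar\nabla p=0$,
\begin{align*}
\pa_t\omega-\sum_jY_j\xi_j&=[\pa_t,\bar\nabla]\times u+\sum_j[\bar\nabla,Y_j]\times F_j-\bar\nabla\bar\rho^{-1}\times\bar\nabla p,\\
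\pa_t\xi_j-Y_j\omega&=[\pa_t,\bar\nabla]\times F_j+[\bar\nabla,Y_j]\times u,\\
\pa_t\sigma_j&=[\pa_t,\bar\nabla]\cdot F_j+[\bar\nabla,Y_j]\cdot u+\pa_t\bar\beta\,Y_jp-Y_j\bar\beta\,\pa_tp .
\end{align*}
By \eqref{eq:p1}, the right sides are bounded in $\tn\cdot_{m-1}$ by $C_m(1+X_m+\bar X_m)$. The $Y_j$ are smooth and tangent to the boundary, so $\tn{(\omega,\xi,\sigma)}_{m-1}$ is acceptable.

\emph{Normal derivatives.} By R2, the $\mathcal T^m$ control all derivatives of order $m$ in the interior, and all tangential ones near the boundary. Near the boundary, $\bar\nabla=\bar{\mathsf n}\,\pa_r$ modulo tangential derivatives, where $r$ is the normal coordinate and $|\bar{\mathsf n}|$ is bounded below.

The system \eqref{eq:lin} gives $\pa_rp$ and $\bar{\mathsf n}\cdot\pa_ru$. The quantities $\omega,\xi_j,\sigma_j$ give $\bar{\mathsf n}\times\pa_ru$, $\bar{\mathsf n}\times\pa_rF_j$ and $\bar{\mathsf n}\cdot\pa_rF_j$. So $\pa_rV$ is a linear combination of $\mathcal TV,\omega,\xi,\sigma$, with coefficients smooth in $(y,\bar A,\bar p)$.

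Differentiate this relation $m-1$ times. By \eqref{eq:p2}, the commutators are bounded by $C_m(1+\|\bar\eta\|_m)$. Induction on the number of normal derivatives shows that $\tn V_m$ is acceptable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:reg}]
Let $\mathcal K$ be the set of smooth pairs $(\bar\eta,\bar p)$ on $[0,T]\times\overline\Om$ that have the prescribed Taylor series and satisfy
\[
\bar X_4(t)\le K_4,\qquad\bar X_m(t)\le K_me^{\lambda_mt}\quad(m\ge5).
\]
We have $X_3(t)\le X_3(0)+C\int_0^tX_4$, and likewise for $\bar X_3$. Choose $K_4$ large and then $T$ small. Then the assumptions preceding Lemma \ref{lem:lin} hold, and \eqref{eq:X} with a continuity argument gives $X_4\le K_4$. For $m=5,6,\dots$ in turn, \eqref{eq:X} gives $X_m\le K_me^{\lambda_mt}$ once $K_m$ and $\lambda_m$ are large. These choices can be made so that $\mathcal K$ contains a fixed Borel sum of the Taylor series.

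Thus $\mathcal K$ is a nonempty compact convex subset of $C^\infty$, and $(\bar\eta,\bar p)\mapsto(\eta,p)$ maps it into itself. The map is continuous, by compactness and uniqueness for \eqref{eq:lin}. The Schauder--Tychonoff theorem gives a fixed point. For a short time $\eta$ is injective, and the fixed point is a smooth solution of \eqref{eq:sys}--\eqref{eq:bc}.

Suppose that the solution exists on $[0,T^*)$ and satisfies there the conditions of the proposition. Since $u$ is bounded in $H^4(\Om(t))$, the equation $\pa_t\eta=u\circ\eta$ bounds $\|\eta\|_4$. The equations \eqref{eq:sys} then bound $X_4$. By \eqref{eq:X} with $\bar X=X$ and Gronwall's inequality, all the $X_m$ are bounded, one after another. So the solution extends smoothly to $t=T^*$. The construction above, with the same fields $Y_j$ and with $\eta(T^*)$ as initial map, continues it beyond $T^*$.
\end{proof}

\end{document}
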